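\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bd}{\mathbf d}
\newcommand{\be}{\mathbf e}
\newcommand{\br}{\mathbf r}
\newcommand{\bs}{\mathbf s}
\newcommand{\sumstar}{\sideset{}{^*}\sum}

\begin{document}

\title[Density of small gaps between primes]{Density of small gaps between
consecutive primes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Write $p_n$ for the $n$-th prime and $\pi(x)$ for the number of primes not
exceeding $x$. By the prime number theorem, the gap following $p_n$ has mean
size $\log p_n$. Goldston, Pintz and Y{\i}ld{\i}r{\i}m showed in \cite{GPY1}
that
\begin{equation}
\liminf_{n\to\infty}\frac{p_{n+1}-p_n}{\log p_n}=0,
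\end{equation}
and in \cite{GPY4} (see also \cite{GPY}) they strengthened this to the
following theorem, of which we give a new proof.

\medskip
\noindent{\bf Theorem 1}\quad{\it Let $\eta>0$ be fixed. For all sufficiently
large $x$,}
\begin{equation}
\#\{p_n\le x\,;\ p_{n+1}-p_n\le\eta\log p_n\}\gg_\eta\pi(x).
\end{equation}
\medskip

Apart from the estimates of Chebyshev and Mertens, the proof quotes only the
Bombieri--Vinogradov theorem and the fundamental lemma of the sieve, both
stated below. It ends in a quantitative statement, Theorem 2, which covers
$p_{n+m}-p_n$ for every $m$.

The true proportion in Theorem 1 is expected to be $1-e^{-\eta}$, in line with
the Poisson law that Gallagher \cite{Ga} derived from the Hardy--Littlewood
conjecture. Maynard \cite[Theorem 3.3]{M2} extended Theorem 1 to
$p_{n+m}-p_n$, and lower bounds polynomial in $\eta$ are obtained by his method
in \cite{Mas}. Thus novelty is claimed here only for the proof.

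To describe it, let $\cH=\{h_1,\dots,h_k\}$ be a $k$-tuple, by which we mean a
set of $k$ integers in $[1,h]$. Let $\nu_p=\nu_p(\cH)$ count the classes modulo
$p$ that meet $\cH$, and call $\cH$ admissible if $\nu_p<p$ for every prime $p$.
Put $P_{\cH}(n)=\prod_i(n+h_i)$, and let $\theta(n)$ be $\log n$ for prime $n$
and $0$ otherwise. Following \cite{GPY1}, one looks for weights $w(n)\ge0$ for
which
\begin{equation}\label{S}
S(\cH):=\sum_{N<n\le2N}\Bigl(\sum_{i=1}^k\frac{\theta(n+h_i)}{\log3N}-m\Bigr)w(n)
\end{equation}
is positive. Some translate $n+\cH$ then contains $m+1$ primes. To count such
$n$ one must also know that $w$ is not concentrated on a thin set. This is the
main obstacle, since the usual weights are squares of divisor sums and can be
very large.

Two ways past it are known. In \cite{GPY,GPY4} one starts from the asymptotic
formulas of \cite{GPY1}, which are proved by contour integration. Further
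estimates, due to Pintz \cite{P}, show that the $n$ for which $P_{\cH}(n)$ has
a small prime factor carry little weight, and on the other $n$ the weight is
bounded. Maynard \cite{M2} follows this plan with multidimensional weights.
The second way is to smooth the divisor sums enough to control their fourth
moment (cf.\ \cite{GKM}). OpenAI \cite{O} did this for large gaps, using a
Fourier-analytic formula for mixed moments and an average of the singular
series. Lau \cite{L} adapted those weights. His Proposition 4.5 would give
Theorem 1; it is the unconditional form, stated without proof, of a result he
proves under the Elliott--Halberstam conjecture.

Our argument rests on two observations.

First, the obstacle disappears if one sifts out the primes below $R^\delta$, a
small fixed power of $N$, \emph{before} constructing the weights, and builds the
divisor sum from larger primes only. The weight is then bounded by construction.
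The fundamental lemma does the sifting with relative error $e^{-1/\delta}$,
while taking absolute values in the divisor sums loses only a power of
$1/\delta$. So the error terms can be estimated trivially, and neither Pintz's
estimates nor a fourth moment is needed.

Second, the main terms need not be evaluated. They are bounded in terms of two
sums in one variable, and we choose $k$ from the ratio of these sums. The only
fact then required about their size comes from $\sum_{n\le x}1/n\ge\log x$.
Hence no zeta function, integral transform, smooth cutoff or multiple integral
appears.

Several ingredients are borrowed. The multidimensional form of Selberg's weights
is due to Maynard \cite{M1} and, independently, Tao. The variables $y_{\br}$,
the profile $1/(1+Kt)$ and the treatment of the truncation by a moment bound
follow \cite{M1}. That almost-primality bounds the weights is the idea of
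\cite{P,GPY4}, and the passage from intervals to gaps is as in \cite{GPY4}.
Discarding the intervals that contain an extra almost-prime comes from
\cite{M2}. A preliminary sieve is an old device; with a cutoff of size
$N^{o(1)}$ it is used in the account of the Maynard--Tao theorem in
\cite[Chapter 28]{K}.

We now state the two quoted results. Put
\[
E(u):=\log^2N+\max_{(b,u)=1}\Bigl|\sum_{\substack{N<n\le2N\\ n\equiv b\ (\mathrm{mod}\ u)}}
\theta(n)-\frac N{\phi(u)}\Bigr|.
\]
The Bombieri--Vinogradov theorem \cite[Chapter 28]{D} gives
$\sum_{u\le N^{1/3}}E(u)\ll_M N(\log N)^{-M}$ for every $M$. Trivially
$E(u)\ll N(\log N)/u$ in this range, and
$\sum_{u\le N}\mu^2(u)c^{2\omega(u)}/u\ll_c(\log N)^{c^2}$, where $\omega(u)$
counts the prime factors of $u$. So by Cauchy's inequality, for all fixed
$c,M\ge1$,
\begin{equation}\label{BV}
\sum_{u\le N^{1/3}}\mu^2(u)c^{\omega(u)}E(u)\ll_{c,M}N(\log N)^{-M}.
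\end{equation}

For the fundamental lemma \cite[Theorem 6.9]{FI}, let $z\ge2$ and
$\cP=\prod_{p<z}p$, and let $(a_v)$ be a finite sequence of nonnegative numbers.
Suppose that $\sum_{\ell\mid v}a_v=X\gamma(\ell)+\varepsilon_\ell$ for each
$\ell\mid\cP$, where $X>0$ and $\gamma$ is multiplicative with
$0\le\gamma(p)\le\min(\kappa/p,\,1-1/p)$. (By Mertens' estimate this implies the
usual hypothesis of dimension $\kappa$.) Then, for $s\ge9\kappa+1$,
\begin{equation}\label{FL}
\sum_{(v,\cP)=1}a_v=\bigl(1+O_\kappa(e^{-s})\bigr)X\prod_{p<z}(1-\gamma(p))
+O\Bigl(\sum_{\ell\mid\cP,\ \ell\le z^s}|\varepsilon_\ell|\Bigr).
\end{equation}

\section{Some preliminaries}

Let $K$ be a positive integer, let $\delta>0$ be sufficiently small in terms of
$K$, and let the integer $N$ be sufficiently large in terms of both. Until
$\delta$ is fixed in Section 3, \emph{implied constants depend only on $K$}. Put
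\begin{gather*}
R=N^{1/15},\qquad z=R^\delta,\qquad \cP=\prod_{p<z}p,\\
\rho=\prod_{p<z}\Bigl(1-\frac1p\Bigr),\qquad
V(\cH)=\prod_{p<z}\Bigl(1-\frac{\nu_p}p\Bigr).
\end{gather*}
Let $h\le\log N$ be a positive integer, so that $h<z$. For an admissible
$k$-tuple with $k\le K+1$ we have $\nu_p\le\min(k,p-1)$, and Mertens' estimate
gives
\begin{equation}\label{Mertens}
\rho\asymp\frac1{\log z},\qquad
\Pi:=\prod_{z\le p\le R}\Bigl(1-\frac1p\Bigr)^{-1}\ll\frac1\delta,\qquad
V(\cH)\gg\rho^k\gg(\log N)^{-K-1}.
\end{equation}
A star on a sum restricts it to $N<n\le2N$ with $(P_{\cH}(n),\cP)=1$.

Let $\cD$ be the set of squarefree integers in $[1,R]$ that are coprime to
$\cP$, and let $1\le k\le K$. Bold letters denote elements of $\cD^k$; their
coordinates need not be coprime to each other. We write $|\bd|$, $\mu(\bd)$ and
$\phi(\bd)$ for the products of the $d_i$, the $\mu(d_i)$ and the $\phi(d_i)$,
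and read $\bd\mid\br$ coordinatewise. Take any numbers $y_{\br}\in[0,1]$ that are
symmetric in $r_1,\dots,r_k$ and vanish for $|\br|>R^2$. Define
\begin{equation}\label{lambda}
\lambda_{\bd}:=\mu(\bd)\,|\bd|\sum_{\br:\ \bd\mid\br}\frac{y_{\br}}{\phi(\br)},
\qquad
\Lambda(n;\cH):=\sum_{\bd:\ d_i\mid n+h_i\ \forall i}\lambda_{\bd},
\end{equation}
and
\begin{equation}\label{IJ}
I:=\sum_{\br}\frac{y_{\br}^2}{\phi(\br)},\qquad
J:=\sum_{r_2,\dots,r_k\in\cD}\frac1{\phi(r_2)\cdots\phi(r_k)}
\Bigl(\sum_{r_1\in\cD}\frac{y_{\br}}{\phi(r_1)}\Bigr)^2.
\end{equation}

Note that $\lambda_{\bd}=0$ for $|\bd|>R^2$. For $d\in\cD$ we have
\[
d\sum_{r\in\cD,\ d\mid r}\frac1{\phi(r)}\le\frac d{\phi(d)}
\prod_{z\le p\le R,\ p\nmid d}\Bigl(1+\frac1{p-1}\Bigr)=\Pi .
\]
Also, a positive integer up to $3N\le R^{16}$ has at most $16/\delta$ prime
factors $p\ge z$, and hence at most $2^{16/\delta}$ divisors in $\cD$. Therefore
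\begin{equation}\label{bounded}
|\lambda_{\bd}|\le\Pi^k,\qquad
|\Lambda(n;\cH)|\le\bigl(2^{16/\delta}\Pi\bigr)^k\quad(N<n\le2N).
\end{equation}

\medskip
\noindent{\bf Proposition 1}\quad{\it For every admissible $k$-tuple
$\cH\subset[1,h]$,}
\begin{equation}\label{P1}
\sumstar_n\Lambda(n;\cH)^2=NV(\cH)\bigl(I+O(\delta)\bigr).
\end{equation}

\medskip
\noindent{\bf Proposition 2}\quad{\it For every such $\cH$ and each
$h_i\in\cH$,}
\begin{equation}\label{P2}
\sumstar_n\theta(n+h_i)\Lambda(n;\cH)^2=\frac{NV(\cH)}\rho\bigl(J+O(\delta)\bigr).
\end{equation}

\medskip
\noindent{\it Proof:}\quad Expanding the square produces terms
$\lambda_{\bd}\lambda_{\be}$ with the conditions $q_i\mid n+h_i$, where
$q_i=[d_i,e_i]$ and $q:=q_1\cdots q_k\le R^4$. Since $z>h$, these conditions have
no solution unless the $q_i$ are pairwise coprime. In that case they define one
class modulo $q$, and we apply \eqref{FL}, with $\kappa=K+1$ and $s=1/\delta$, to
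the values of $P_{\cH}(n)$ on this class.

For $\ell\mid\cP$, the further condition $\ell\mid P_{\cH}(n)$ leaves
$\prod_{p\mid\ell}\nu_p\le k^{\omega(\ell)}$ classes modulo $\ell q$. Each
contains $N/(\ell q)+O(1)$ integers of $(N,2N]$. Taking $X=N/q$ and
$\gamma(p)=\nu_p/p$, we get
\begin{equation}\label{count1}
\sumstar_{q_i\mid n+h_i\ \forall i}1
=\bigl(1+O(e^{-1/\delta})\bigr)\frac{NV(\cH)}q+O(E^*(q)),
\end{equation}
where $E^*(q):=\sum_{\ell\mid\cP,\ \ell\le R}k^{\omega(\ell)}E(\ell q)$.

In Proposition 2 we may take $i=1$, by symmetry. If $n+h_1$ is prime, then
$q_1=1$ and $(n+h_1,\ell)=1$. This leaves $\prod_{p\mid\ell}(\nu_p-1)$ classes
modulo $\ell q$. On each of them $n+h_1$ is coprime to $\ell q$, because no prime
$p\ge z$ divides $h_1-h_j$ for $j\ne1$. The sum of $\theta(n+h_1)$ over such a
class is $N/\phi(\ell q)+O(E(\ell q))$, the term $\log^2N$ in $E$ allowing for
the shift by $h_1$. So we take $X=N/\phi(q)$ and
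$\gamma(p)=(\nu_p-1)/(p-1)\le\nu_p/p$, for which
$\prod_{p<z}(1-\gamma(p))=V(\cH)/\rho$. As $q$ has at most $4/\delta$ prime
factors, all at least $z$, we have $q/\phi(q)=1+O(e^{-1/\delta})$ for large $N$.
Thus, when $q_1=1$,
\begin{equation}\label{count2}
\sumstar_{q_i\mid n+h_i\ \forall i}\theta(n+h_1)
=\bigl(1+O(e^{-1/\delta})\bigr)\frac{NV(\cH)}{\rho\,q}+O(E^*(q)).
\end{equation}

Now multiply \eqref{count1} and \eqref{count2} by $\lambda_{\bd}\lambda_{\be}$,
which is at most $\Pi^{2k}$ in absolute value, and sum. A squarefree $q$ arises
from at most $(3k)^{\omega(q)}$ pairs $\bd,\be$, and the squarefree number
$\ell q\le R^5=N^{1/3}$ determines $\ell$ and $q$. By \eqref{BV} and
\eqref{Mertens}, the terms $E^*(q)$ therefore contribute
\[
\ll\Pi^{2k}N(\log N)^{-K-2}\ll\delta NV(\cH).
\]
Next, summing over all pairs, whether or not the $q_i$ are pairwise coprime,
\[
\sum_{\bd,\be}\frac1q\le\prod_{z\le p\le R}\Bigl(1+\frac3p\Bigr)^k\le\Pi^{3k}.
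\]
The pairs for which two of the $q_i$ share a prime contribute at most
$k^2\Pi^{3k}\sum_{p\ge z}9/p^2\ll\Pi^{3k}/z$ to this sum. So we may delete the
factors $1+O(e^{-1/\delta})$ and drop the coprimality condition. The resulting
error, in units of $NV(\cH)$ and $NV(\cH)/\rho$ respectively, is
\begin{equation}\label{key}
\ll\Pi^{5k}\bigl(e^{-1/\delta}+z^{-1}\bigr)\ll\delta^{-5K}e^{-1/\delta}\ll\delta .
\end{equation}

What remains is Selberg's diagonalization. From \eqref{lambda},
\[
\sum_{\bd:\ \br\mid\bd}\frac{\lambda_{\bd}}{|\bd|}
=\sum_{\bs}\frac{y_{\bs}}{\phi(\bs)}\sum_{\bd:\ \br\mid\bd\mid\bs}\mu(\bd)
=\frac{\mu(\br)y_{\br}}{\phi(\br)}.
\]
Using $1/[d,e]=(de)^{-1}\sum_{r\mid(d,e)}\phi(r)$ in each coordinate, we obtain
\begin{equation}\label{diag}
\sum_{\bd,\be}\frac{\lambda_{\bd}\lambda_{\be}}q
=\sum_{\br}\phi(\br)\Bigl(\sum_{\bd:\ \br\mid\bd}\frac{\lambda_{\bd}}{|\bd|}\Bigr)^2=I,
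\end{equation}
which proves \eqref{P1}. The coefficients $\lambda_{(1,d_2,\dots,d_k)}$ have the
form \eqref{lambda} in $k-1$ variables, with $\sum_{r_1}y_{\br}/\phi(r_1)$ in
place of $y_{\br}$. The same identity therefore shows that the terms with
$d_1=e_1=1$ on the left of \eqref{diag} add up to $J$. This proves \eqref{P2}.
\qed

\medskip
The derivation of \eqref{count1} applies equally to $(k+1)$-tuples. Taking $q=1$
there, and using \eqref{BV} and \eqref{Mertens}, we record that
\begin{equation}\label{upper}
\sumstar_n1\ll NV(\cH)\qquad(|\cH|=k+1).
\end{equation}
This holds also for inadmissible $\cH$, since both sides then vanish.

\section{Proof of Theorem 1; Theorem 2}

Fix an integer $m\ge1$; for Theorem 1 only $m=1$ is needed. Put
\begin{equation}\label{K}
K=\lceil e^{64(m+1)}\rceil ,
\end{equation}
and suppose that $K\cdot K!\le h\le\log N$. We seek a lower bound for the size of
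\[
\cQ:=\{N<n\le2N\,;\ \pi(n+h)-\pi(n)\ge m+1\}.
\]

We begin by choosing $k$ and $y$. Write $t_r=\log r/\log R$ and
$g(t)=1/(1+Kt)$, and let
\[
A=\sum_{r\in\cD}\frac{g(t_r)}{\phi(r)},\qquad
B=\sum_{r\in\cD}\frac{g(t_r)^2}{\phi(r)},
\]
so that $1\le B\le A$. Take
\begin{equation}\label{choice}
k=\Bigl\lceil\frac{KB}{2A}\Bigr\rceil,\qquad
y_{\br}=\begin{cases}g(t_{r_1})\cdots g(t_{r_k})&\text{if }|\br|\le R^2,\\
0&\text{otherwise.}\end{cases}
\end{equation}
Although $k$ may vary with $\delta$ and $N$, it always lies between $1$ and $K$,
and Section 2 is uniform in that range.

Clearly $I\le B^k$. In $J$ keep only the terms with $r_2\cdots r_k\le R$, for
which the inner sum equals $A\,g(t_{r_2})\cdots g(t_{r_k})$. The indicator of
this condition is at least $1-t_{r_2}-\dots-t_{r_k}$. Since $tg(t)^2\le g(t)/K$,
it follows that
\[
J\ge A^2\Bigl(B^{k-1}-(k-1)\frac AK\,B^{k-2}\Bigr).
\]
Our choice of $k$ means that $k-1\le KB/(2A)\le k$, and so
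\begin{equation}\label{kJ}
kJ\ge\tfrac12\,kA^2B^{k-1}\ge\tfrac14\,KA\,B^k .
\end{equation}

To bound $A$ from below, note that $1/\rho$ is the sum of $1/v$ over the integers
$v$ composed of primes below $z$. Similarly, for squarefree $r$, $1/\phi(r)$ is
the sum of $1/v$ over the $v$ having the same prime divisors as $r$. This gives
the classical inequality
\[
\frac1\rho\sum_{r\in\cD,\ r\le R^t}\frac1{\phi(r)}\ge\sum_{v\le R^t}\frac1v\ge t\log R
\qquad(0\le t\le1).
\]
As $g$ is positive and decreasing, partial summation yields
\begin{equation}\label{A}
KA\ge K\rho\log R\int_0^1g(t)\,dt=\rho\log R\,\log(1+K)\ge4(m+1)\rho\log3N,
\end{equation}
where the last step uses \eqref{K} and $R^{16}\ge3N$.

Let $\cH\subset[1,h]$ be an admissible $k$-tuple. In \eqref{S} take
$w(n)=\Lambda(n;\cH)^2$ if $(P_{\cH}(n),\cP)=1$, and $w(n)=0$ otherwise. Since
$\rho\log3N\gg1$, Propositions 1 and 2 together with \eqref{kJ} and \eqref{A}
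give
\begin{equation}\label{positive}
\frac{S(\cH)}{NV(\cH)}=\frac{kJ}{\rho\log3N}-mI+O(\delta)
\ge(m+1)B^k-mB^k+O(\delta)\ge\frac12,
\end{equation}
provided $\delta$ is small enough in terms of $K$. Fix such a $\delta$. From now
on constants may depend on both $K$ and $\delta$, that is, on $m$ alone. In
particular $\rho\asymp1/\log N$, and $w(n)\ll1$ by \eqref{bounded}.

The bracket in \eqref{S} never exceeds $k$, and it is positive only if
$n\in\cQ$. Hence \eqref{positive} and \eqref{Mertens} show that
\begin{equation}\label{onetuple}
\#\{n\in\cQ\,;\ (P_{\cH}(n),\cP)=1\}\gg NV(\cH)\gg N\rho^k .
\end{equation}
Any $k$ distinct multiples of $k!$ form an admissible tuple, so \eqref{onetuple}
holds for $\gg h^k$ tuples $\cH$. Let $T(n)$ be the number of integers in
$(n,n+h]$ that are coprime to $\cP$. Summing over $\cH$, we find
\begin{equation}\label{lowerT}
\sum_{n\in\cQ}\binom{T(n)}k\gg N(\rho h)^k .
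\end{equation}

We next show that few $n$ are counted more than once, in the sense that
\begin{equation}\label{upperT}
\sum_{N<n\le2N}\binom{T(n)}{k+1}\ll N\sum_{|\cH|=k+1}V(\cH)\ll N(\rho h)^{k+1}.
\end{equation}
The first inequality is \eqref{upper}. For the second, put $f(v)=v/\phi(v)$. If
$p$ divides no difference of two elements of $\cH$, then $\nu_p=k+1$ and
$1-\nu_p/p\le(1-1/p)^{k+1}$. Bounding the other factors of $V(\cH)$ by $1$, we get
\[
\frac{V(\cH)}{\rho^{k+1}}\le\prod_{\substack{a,b\in\cH\\ a<b}}f(b-a)^{k+1}
\le\sum_{\substack{a,b\in\cH\\ a<b}}f(b-a)^{(k+1)^3}.
\]
For a suitable $C=C(K)$, the sum of the right side over all $\cH$ is at most
\[
h^k\sum_{v\le h}f(v)^{(k+1)^3}
\le h^k\sum_{v\le h}\prod_{p\mid v}\Bigl(1+\frac Cp\Bigr)
\le h^{k+1}\prod_p\Bigl(1+\frac C{p^2}\Bigr),
\]
and \eqref{upperT} follows.

Every integer $T\ge0$ satisfies $\binom Tk\le1+(k+1)\binom T{k+1}$: the left side
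is at most $1$ if $T\le k$, and otherwise we use
$(k+1)\binom T{k+1}=(T-k)\binom Tk$. So \eqref{lowerT} and \eqref{upperT} give
\[
|\cQ|\ge N(\rho h)^k(c_1-c_2\rho h)
\]
with positive constants $c_1,c_2$. Since $\rho\asymp1/\log N$ and $k\le K$, there
is a constant $c_3\in(0,1]$ such that
\begin{equation}\label{Q}
|\cQ|\gg N\Bigl(\frac h{\log N}\Bigr)^K
\end{equation}
for $h\le c_3\log N$. The set $\cQ$ grows with $h$, so \eqref{Q} remains true,
with a smaller constant, up to $h=\log N$.

Finally, to each $n\in\cQ$ attach the least prime $p_j>n$. Then
$p_{j+m}\le n+h$, so $p_{j+m}-p_j\le h$. A given prime is attached to at most $h$
values of $n$, and at most $h$ of the attached primes exceed $2N$. Thus at least
$|\cQ|/h-h$ primes $p_j\in(N,2N]$ satisfy $p_{j+m}-p_j\le h$. By \eqref{Q} we have
proved

\medskip
\noindent{\bf Theorem 2}\quad{\it Let $m\ge1$, and let $K$ be given by
\eqref{K}. If $N$ is sufficiently large in terms of $m$, then uniformly for
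integers $h$ with $K\cdot K!\le h\le\log N$,}
\begin{equation}\label{T2}
\#\{N<p_j\le2N\,;\ p_{j+m}-p_j\le h\}
\gg_m\Bigl(\frac h{\log N}\Bigr)^{K-1}\frac N{\log N}.
\end{equation}
\medskip

In Theorem 1 we may assume $\eta\le1$. Take $m=1$, $N=\lfloor x/2\rfloor$ and
$h=\lfloor\eta\log N\rfloor$. Every prime counted in \eqref{T2} has $p_j\le x$ and
$p_{j+1}-p_j\le\eta\log p_j$. For large $x$ there are
$\gg\eta^{K-1}x/\log x\gg\eta^{K-1}\pi(x)$ of them, which proves Theorem 1. \qed

\medskip
No attempt has been made to keep $K$ small. Even so, for sufficiently small
$\eta$ the proportion $\gg\eta^{K-1}$ exceeds the proportion $\exp(-c\eta^{-6})$
of \cite[Theorem 2]{GPY4}, so that estimate is recovered as well.

\end{document}
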